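# Analytic groups beyond the countable sequential case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shibakov proved that a countable sequential group with analytic topology is metrizable or a $k_\omega$-space. We strengthen this in ZFC in two directions. First, sequentiality can be replaced by the much weaker Ascoli property, and countability by the existence of a countable network. Second, the dichotomy holds for every sequential group with $G_\delta$ points that has one countable dense analytic subspace. Without $G_\delta$ points, such a group is metrizable or a countable union of sequentially compact sets, but an example shows that the dichotomy itself fails. We also show that a sequential group of any size whose countable subspaces are analytic is Fréchet or has sequential order $\omega_1$.

## 1. Introduction

Groups are Hausdorff topological groups with identity $e$. A countable space $X$ is *analytic* if its topology is an analytic subset of $2^X$. A space is $k_\omega$ (respectively $c_\omega$) if its topology is determined by countably many compact (respectively countably compact) subspaces.

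The Arhangel'skii–Franklin space $S_\omega$ is $\omega^{<\omega}$ with the finest topology in which $s^\frown i\to s$ for each $s$. It has sequential order $\omega_1$ [AF].

A Tychonoff space $X$ is *sequentially Ascoli* if every sequence of continuous functions $X\to\mathbb R$ that converges to $0$ uniformly on compact sets is equicontinuous. One has (see [BG, G2])
$$\text{sequential}\Rightarrow k\text{-space}\Rightarrow k_{\mathbb R}\text{-space}\Rightarrow\text{Ascoli}\Rightarrow\text{sequentially Ascoli}.$$

### Previous results

* Todorčević and Uzcátegui [TU] proved that countable Fréchet analytic groups are metrizable.
* Shibakov [S1] proved that countable sequential analytic groups are metrizable or $k_\omega$, and have sequential order at most $1$ or exactly $\omega_1$.
* Hrušák and Shibakov [HS1] obtained this dichotomy for all countable sequential groups from their Invariant Ideal Axiom, which is independent of ZFC. They study the axiom further in [HS2], which I have not been able to consult. The existence of groups of intermediate sequential order is independent of ZFC [S2].
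* Banakh and Zdomskyy [BZ] proved that a sequential group of countable $cs^*$-character is metrizable or has an open $k_\omega$-subgroup. In particular, sequential groups that are $\aleph_0$-spaces are metrizable or $k_\omega$.
* The Ascoli property has been analysed for particular classes of groups, such as inductive limits of metrizable groups [G3].

### New results

**Theorem A.** *Let $G$ be a sequentially Ascoli group with a countable network. Suppose that every countable subspace of $G$ is analytic, or that $G$ is an $\aleph_0$-space. Then $G$ is metrizable or $k_\omega$.*

This strengthens [S1] already for countable groups, where sequentiality becomes a conclusion instead of a hypothesis. It strengthens the $\aleph_0$ case of [BZ] in the same way.

**Theorem B.** *Let $G$ be a nonmetrizable sequential group that has a countable dense analytic subspace. Then:*

1. *$G$ contains a closed copy of $S_\omega$;*
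2. *$G$ is a countable union of closed sequentially compact sets;*
3. *if $\{e\}$ is a $G_\delta$-set, then $G$ is $k_\omega$.*

The dense subspace need not be a subgroup and need not be sequential. One cannot simply apply [S1] to countable subgroups, since sequentiality does not pass to them (see [S3]). Theorem 4.1 is a version without separability.

**Corollary 1.** *A group with $G_\delta$ points is a $k$-space with a countable dense analytic subspace if and only if it is separable metrizable or $k_\omega$.*

**Corollary 2.** *A sequential group whose countable subspaces are analytic is either Fréchet or contains a closed copy of $S_\omega$. In the latter case its sequential order is $\omega_1$.*

A space is *$\kappa$-Fréchet–Urysohn* if each point in the closure of an open set is the limit of a sequence from that set. Problem 2.6 of [GOR] asks for a countable nonmetrizable group with this property, and [GOR] constructs one under Martin's Axiom. There is no analytic example.

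**Corollary 3.** *A $\kappa$-Fréchet–Urysohn group with a countable network whose countable subspaces are analytic is metrizable.*

Hrušák and Shibakov [HS1] showed that separable sequential groups can behave differently from countable ones. They also observed that the known ZFC constructions of sequential non-Fréchet groups yield $c_\omega$-spaces. The $G_\delta$ hypothesis in Theorem B(3) is needed even for that weaker conclusion.

**Theorem C.** *There is a separable, $\sigma$-compact, sequential Boolean group, all of whose countable subspaces are analytic, that is neither metrizable nor $c_\omega$.*

In Theorem A, separability cannot replace the countable network. The group of Baire class one functions on $[0,1]$ with the pointwise topology is separable and Ascoli but not a $k$-space [G1]. Its countable subspaces are analytic by Lemma 2.1(a).

### Sources of ideas

Lemma 2.2 is a uniform version of the sequence-capturing arguments of [S1, HS1]. Closed families that capture sequences are also studied in [LRS]. Multiplying discrete sets by null sequences is a device from [BZ, S1]. Section 4 also uses Nyikos's translation trick [N], an embedding of $S_\omega$ in the spirit of [OS], and the classical argument about products of uncountable fans (cf. [Gr]).

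### Conventions and standard facts

Neighbourhoods need not be open. A *null sequence* is a sequence converging to $e$. See [AT] for basic facts about groups.

A regular space with a countable network is normal, hereditarily separable and hereditarily Lindelöf, and its compact subsets are metrizable. A Hausdorff sequential space is countably tight, and its countably compact subsets are closed. A closed subset of such a space is sequentially compact unless it contains an infinite closed discrete set.

We use two further facts.

**(R)** Countably many Borel sets in a Polish space can be made clopen in a finer Polish topology with the same Borel sets. A countable increasing chain of such refinements generates another such refinement [K, 13.1–13.3].

**(O)** If $(d_i)$ injectively enumerates a closed discrete subset of a group and $c_i\to e$, then $\{d_ic_i:i\in\omega\}$ is closed. Indeed, a cluster point of $(d_ic_i)$ would be a cluster point of $(d_i)$.

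## 2. Borel bases and capturing

For a neighbourhood base $(U_x)_{x\in P}$ at $e$ and $g\in G$, put
$$P_g=\{x\in P:g\in U_x\}.$$
We call it a *Borel base* if $P$ is Polish and every $P_g$ is Borel. For example, a group homeomorphic to a set of real Borel functions on a Polish space, with the pointwise topology, has a Borel base indexed by finite tuples of points and positive rationals.

**Lemma 2.1.**

(a) *If $G$ has a Borel base, then its countable subspaces are analytic.*

(b) *If $G$ is sequential and has a countable dense analytic subspace, then $G$ has a Borel base.*

(c) *If $G$ has a countable network and its countable subspaces are analytic, then $G$ has a Borel base with all $P_g$ closed.*

*Proof.* (a) A subset $W$ of a countable $D\subseteq G$ is open in $D$ if and only if for every $d\in W$ there is $x\in P$ with $dU_x\cap D\subseteq W$. This condition is analytic.

For (b) and (c) we use a countable analytic subspace $D\ni e$. Fix a continuous map $x\mapsto W_x$ from $P=\omega^\omega$ onto the analytic set
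$$\{O\cap D: O\text{ is open in }G,\ e\in O\}\subseteq 2^D.$$
We define $U_x$ so that $O\subseteq U_x\subseteq\overline O$ whenever $O$ is open and $W_x=O\cap D$. By regularity, $(U_x)$ is then a base at $e$.

(b) Let $D$ be a translate of the given dense subspace that contains $e$. Consider the points $g\in G$ to which some proper Borel filter $\mathcal F_g$ on $D$ converges. They include all points of $D$. They form a sequentially closed set, because if $g_n\to g$, then $\bigcup_m\bigcap_{n\ge m}\mathcal F_{g_n}$ is a proper Borel filter converging to $g$. So every $g\in G$ has such a filter. Put $U_x=\{g:W_x\in\mathcal F_g\}$.

(c) Let $\mathcal M$ be a countable network. Choose $D$ so that $D\cap M$ is dense in $M$ for each $M\in\mathcal M$. Put
$$U_x=\{g: W_x\cap M\ne\emptyset\text{ whenever }g\in M\in\mathcal M\}.$$
By (R), make the sets $\{x:W_x\cap M\neq\emptyset\}$ clopen. Each $P_g$ is an intersection of such sets. ∎

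A family of subsets of $G$ *captures* $H\subseteq G$ if every sequence in $H$ that converges in $G$ is eventually in one member of the family.

A family $\mathcal D$ of countable subsets of $G$ is *avoidable* if, given countably many members of $\mathcal D$, some neighbourhood of $e$ contains none of them as a subset. A set is *$\mathcal D$-free* if none of its subsets belongs to $\mathcal D$.

**Lemma 2.2.** *Let $(U_x)_{x\in P}$ be a base at $e$ and let $\mathcal D$ be avoidable. One can assign a $\mathcal D$-free set $N(A)\subseteq G$ to each $A\subseteq P$ so that the following holds.*

*Let $H$ be a subgroup with a countable dense subset $H'$. Let $\mathcal B$ be a countable base of a Polish topology on $P$ in which $P_g$ is closed for all $g\in H$. Then $\{hN(A):h\in H',\ A\in\mathcal B\}$ captures $H$.*

It will matter that $N(A)$ depends neither on $H$ nor on the Polish topology.

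*Proof.* Let $\mathcal J$ be the $\sigma$-ideal on $P$ generated by the sets $P_D=\{x:D\subseteq U_x\}$, $D\in\mathcal D$. Avoidability gives $P\notin\mathcal J$. Put $N(A)=\emptyset$ for $A\in\mathcal J$, and otherwise
$$N(A)=\{g:A\setminus P_g\in\mathcal J\}.$$
In the second case, if $N(A)$ contained some $D\in\mathcal D$, then $A\subseteq P_D\cup\bigcup_{g\in D}(A\setminus P_g)$ would belong to $\mathcal J$. So $N(A)$ is always $\mathcal D$-free.

Given $H,H',\mathcal B$, let $Q=P\setminus\bigcup(\mathcal B\cap\mathcal J)$. Then $Q$ is closed and $P\setminus Q\in\mathcal J$, so $Q\neq\emptyset$.

Let $g_i\in H$ converge to $g\in G$. For each $x$ there is $h\in H'$ with $h^{-1}g\in\operatorname{Int}U_x$. Hence the closed sets
$$Z_{h,m}=\bigcap_{i\ge m}P_{h^{-1}g_i}\qquad(h\in H',\ m\in\omega)$$
cover $P$. By the Baire theorem there are $A\in\mathcal B$, $h$ and $m$ with $\emptyset\ne A\cap Q\subseteq Z_{h,m}$. Then $A\notin\mathcal J$, and $A\setminus P_{h^{-1}g_i}\subseteq P\setminus Q$ for $i\ge m$. Thus $g_i\in hN(A)$ for $i\geq m$. ∎

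**Lemma 2.3.** *Let $\mathcal D$ be avoidable. Countably many left translates of $\mathcal D$-free sets capture $H$ in each of the following cases:*

(a) *$G$ has a Borel base and $H$ is a countable subgroup;*

(b) *$H=G$ has a countable network and its countable subspaces are analytic;*

(c) *$H=G$ is an $\aleph_0$-space.*

*Proof.* Cases (a) and (b) follow from Lemma 2.2, using (R) and Lemma 2.1(c) respectively.

In case (c) there is, by definition [M], a countable family $\mathcal M$ such that whenever a compact $K$ lies in an open $O$, some $M\in\mathcal M$ satisfies $K\subseteq M\subseteq O$. Let $H'$ be countable and dense. In each set $h^{-1}M$ ($h\in H'$, $M\in\mathcal M$) that is not $\mathcal D$-free, choose a member of $\mathcal D$. Take an open $U\ni e$ containing none of the chosen sets.

If $g_i\to g$, choose $h\in H'$ with $g\in hU$. Then choose $M\in\mathcal M$ with $M\subseteq hU$ that contains a tail of $(g_i)$. The set $h^{-1}M\subseteq U$ is $\mathcal D$-free. ∎

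## 3. Proof of Theorem A

Let $G$ satisfy the hypotheses of Theorem A, and assume it is not metrizable.

A *filtration* is an increasing sequence $(F_n)$ of closed sets that captures $G$ and has $e\in F_0$. Constant sequences show that a filtration covers $G$. Any countable family capturing $G$ yields a filtration by taking finite unions of closures.

The Ascoli hypothesis is used only in the next lemma.

**Lemma 3.1.** *Let $(F_n)$ be a filtration.*

(a) *If $A\cap F_n$ is closed for all $n$, then $A$ is closed.*

(b) *If $E_n$ is closed and disjoint from $F_n$ for each $n$, then $e\notin\overline{\bigcup_nE_n}$.*

*Proof.* Every compact set $K$ lies in some $F_n$. Otherwise, points $k_n\in K\setminus F_n$ would have a convergent subsequence that is not captured.

(a) Let $p\notin A$. Dropping initial terms, assume $p\in F_0$. By normality and Tietze's theorem, recursively choose continuous $f_n:G\to[0,1]$ with
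$$f_n(p)=0,\qquad f_n=1\text{ on }A\cap F_n,\qquad f_{n+1}=f_n\text{ on }F_n.$$
The function $u_n=2^n(f_{n+1}-f_n)$ vanishes on $F_n$, so $u_n\to0$ uniformly on compact sets. By equicontinuity, $p$ has a neighbourhood $W$ on which $f_0<1/4$ and $|u_n|<1/4$ for all $n$. Then $f_n<3/4$ on $W$ for all $n$, so $W\cap A=\emptyset$.

(b) The union meets $F_m$ in the closed set $F_m\cap\bigcup_{n<m}E_n$. It is therefore closed by (a), and it omits $e$. ∎

A set $B$ is *precompact* if for every neighbourhood $U$ of $e$ there is a finite $F$ with $B\subseteq FU\cap UF$. Precompactness is preserved by closures, inverses, finite unions and finite products. Covering $B$ by left translates of a neighbourhood $V$ with $V^{-1}V\subseteq U$ gives:

**(P)** If $B$ is precompact and $U$ is a neighbourhood of $e$, then $B$ has a finite partition such that $b^{-1}b'\in U$ whenever $b,b'$ lie in the same piece.

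Call $N$ *thin* if $N^{-1}N$ is nowhere dense. Thin sets are nowhere dense, and their closures and left translates are thin.

**Step 1. There is a filtration $(T_n)$ in which each $T_n$ is a finite union of thin sets.**

Let $\mathcal D$ consist of the countable sets that are not thin. Suppose that $D_n\in\mathcal D$ and every neighbourhood of $e$ contains some $D_n$. Then every neighbourhood of $e$ contains one of the nonempty open sets $O_n=\operatorname{Int}\overline{D_n^{-1}D_n}$. So the sets $O_n^{-1}O_n$ form a countable base at $e$, and $G$ is metrizable, a contradiction.

Thus $\mathcal D$ is avoidable. By hereditary separability, $\mathcal D$-free sets are thin. Apply Lemma 2.3.

**Step 2. No nonempty open set is precompact.**

Suppose $O$ is such a set. Since $T_n$ is nowhere dense, we can choose $b_n\in O\setminus\bigcup_{m<n}b_mT_n$. The finite set $E_n=\{b_m^{-1}b_n:m<n\}$ misses $T_n$. By (P), $e\in\overline{\bigcup_n E_n}$, contradicting Lemma 3.1(b).

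**Step 3. There is a filtration $(B_n)$ by precompact sets.**

Call a countably infinite set $D$ *separated* if some neighbourhood of $e$ omits $d^{-1}d'$ for all distinct $d,d'\in D$. Let $\mathcal D$ consist of the separated sets and their inverses. Every $\mathcal D$-free set is precompact. By Lemma 2.3 it suffices to show that $\mathcal D$ is avoidable.

Suppose it is not. Using symmetric neighbourhoods, we obtain separated sets $D_n$ such that each neighbourhood of $e$ contains one of them.

Fix $n$ and enumerate $D_n$ injectively as $(d_i)$. Choose a symmetric open $V\ni e$ with $d_i^{-1}d_j\notin V^4$ for $i\ne j$. Write $T_n=N_1\cup\dots\cup N_k$ with each $N_j$ thin. Fix a free ultrafilter $\mathcal U$ on $\omega$ and put
$$Z_j=\{c\in G:\{i:d_ic\in N_j\}\in\mathcal U\}.$$
If $c,c'\in Z_j$, then $c^{-1}c'=(d_ic)^{-1}(d_ic')\in N_j^{-1}N_j$ for a suitable $i$. So each $Z_j$ is thin, and $Z=\bigcup_jZ_j$ is nowhere dense.

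Choose points $c_l\in V\setminus Z$ with $e\in\overline{\{c_l:l\in\omega\}}$. For each $l$, infinitely many $i$ satisfy $d_ic_l\notin T_n$. Choose such indices $i_l$ pairwise distinct, and put
$$E_n=\{d_{i_l}c_l:l\in\omega\}.$$
This set misses $T_n$. It is closed, because by the choice of $V$ each set $gV$ contains at most one of its points.

Given a neighbourhood $U$ of $e$, take $n$ with $D_n\subseteq U$. One of the corresponding points $c_l$ lies in $U$, so $E_n\cap U^2\ne\emptyset$. Hence $e\in\overline{\bigcup_nE_n}$, contradicting Lemma 3.1(b).

**Step 4. For every precompact $F$ there is a null sequence in $G\setminus F$.**

Otherwise every null sequence is eventually in $F$. Enlarging $F$, assume it is closed, symmetric and contains $e$. Choose decreasing symmetric open neighbourhoods $O_n$ of $e$ with $\bigcap_n\overline{O_n}=\{e\}$. Then $F_n=F\cup(G\setminus O_n)$ defines a filtration. We claim that
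$$e\notin\overline{B\setminus F}\quad\text{for every precompact }B.\tag{1}$$

Suppose (1) fails for $B$. For each $n$ choose recursively $b_0,\dots,b_n$ with
$$b_j\in (B\setminus F)\cap O_n\cap\bigcap_{i<j}b_i(O_n\setminus F).$$
This is possible because $b_i^{-1}\in O_n\setminus F$, so each $b_i(O_n\setminus F)$ is an open neighbourhood of $e$. The finite set $E_n=\{b_i^{-1}b_j:i<j\le n\}$ misses $F_n$. By (P), every neighbourhood of $e$ meets $E_n$ for large $n$. This contradicts Lemma 3.1(b) and proves (1).

By (1), there is an open $U\ni e$ with $F^2\cap U\subseteq F$. We show that $F\cap U$ is open.

Let $g\in F\cap U$ and $n\in\omega$. By (1), there is an open $W\ni e$ with $gW\subseteq U$ and $g^{-1}B_n\cap W\subseteq F$. Then
$$B_n\cap gW\subseteq gF\cap U\subseteq F^2\cap U\subseteq F\cap U.$$
So $F\cap U$ has relatively open trace on every $B_n$, and it is open by Lemma 3.1(a). This contradicts Step 2.

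**Step 5. Every $B_n$ is compact.**

Otherwise some $B_n$, being closed and Lindelöf, contains an infinite closed discrete set $D$. Enumerate $D$ injectively as $(d_i)$. For each $m$, Step 4 gives a null sequence $(c_{m,i})_i$ outside the precompact set $D^{-1}d_mB_m$. The set
$$E_m=\{d_m^{-1}d_ic_{m,i}:i\in\omega\}$$
misses $B_m$ and is closed by (O).

Given a neighbourhood $U$ of $e$, (P) yields $m$ such that $d_m^{-1}d_i\in U$ for infinitely many $i$. Thus $E_m\cap U^2\neq\emptyset$. This again contradicts Lemma 3.1(b).

By Step 5 and Lemma 3.1(a), $G$ is $k_\omega$. ∎

*Proof of Corollary 3.* Every $\kappa$-Fréchet–Urysohn Tychonoff space is Ascoli [G1], so the group is metrizable or $k_\omega$. A $k_\omega$-space is hemicompact, and a hemicompact $\kappa$-Fréchet–Urysohn group is locally compact [GOR, Proposition 2.2]. A locally compact group with a countable network is metrizable. ∎

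## 4. Sequential groups of arbitrary size

**Theorem 4.1.** *Let $G$ be a sequential non-Fréchet group with a Borel base. Then $G$ contains a closed copy of $S_\omega$. It also has an open subgroup $L$ that is a countable union of closed sequentially compact sets. If $\{e\}$ is a $G_\delta$-set, then $L$ is $k_\omega$.*

*Proof.*

**Step 1. There are null sequences $(c_{n,m})_{m\in\omega}$, $n\in\omega$, such that**
$$e\notin\overline{\{c_{n_i,m_i}:i\in\omega\}}\quad\text{whenever }n_0<m_0<n_1<m_1<\cdots.\tag{2}$$

Since $G$ is sequential and not Fréchet, after a translation there are points with $a_{n,m}\to a_n$ as $m\to\infty$ and $a_n\to e$, such that no sequence from $\{a_{n,m}:n,m\in\omega\}$ converges to $e$. Put $c_{n,m}=a_n^{-1}a_{n,m}$. Each $(c_{n,m})_m$ is null, but no sequence $(c_{n_i,m_i})_i$ with $n_i\to\infty$ is null.

Let $\mathcal A$ be the family of infinite sets $\{k_0<k_1<\cdots\}\subseteq\omega$ such that
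$$\exists x\in P\ \forall i\quad c_{k_{2i},k_{2i+1}}\notin U_x.$$
This family is analytic. By the previous paragraph, every infinite set has a subset in $\mathcal A$.

Silver's theorem [Si] gives an infinite $X$ whose infinite subsets are all in $\mathcal A$ or all outside $\mathcal A$. The first alternative must hold. Restricting both indices to $X$ and renumbering gives (2). In particular, $c_{n,m}\ne e$ for $n<m$.

Call $F\subseteq G$ *sparse* if, for all but finitely many $n$, the set $\{m:gc_{n,m}\in F\}$ is finite for every $g\in G$. Sparseness is preserved by subsets, finite unions and left translations.

**Step 2. Every countable subgroup is captured by an increasing sequence of sparse sets containing $e$.**

Let $\mathcal D$ consist of the countable $D$ such that $\overline{D^{-1}D}$ meets $\{c_{n,m}:m>n\}$ for infinitely many $n$. Given $D_i\in\mathcal D$, choose $c_{n_i,m_i}\in\overline{D_i^{-1}D_i}$ with $n_0<m_0<n_1<\cdots$. By (2), there is a neighbourhood $U$ of $e$ such that $\overline{U^{-1}U}$ omits all these points. Then $U$ contains no $D_i$. So $\mathcal D$ is avoidable.

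Suppose $N$ is not sparse. For infinitely many $n$ there are $g_n\in G$ and an infinite set $M_n$ of integers above $n$ with $g_nc_{n,m}\in N$ for $m\in M_n$. Let $D\subseteq N$ be the set of all these points. For $m,m'\in M_n$ we have $c_{n,m'}^{-1}c_{n,m}\in D^{-1}D$. Letting $m'\to\infty$ gives $c_{n,m}\in\overline{D^{-1}D}$, so $D\in\mathcal D$.

Thus $\mathcal D$-free sets are sparse, and Lemma 2.3(a) applies.

**Step 3. The family of countably infinite closed discrete sets is avoidable.**

Suppose every neighbourhood of $e$ contains one of the closed discrete sets $D_n=\{d_{n,i}:i\in\omega\}$, enumerated injectively. Apply Step 2 to the subgroup generated by all $d_{n,i}$ and $c_{n,m}$, obtaining sparse sets $F_n$.

For each $n$, sparseness gives $k(n)$ and integers $m(n,i)\ge i$ such that
$$E_n=\{d_{n,i}\,c_{k(n),m(n,i)}:i\in\omega\}$$
misses $F_n$. Each $E_n$ is closed by (O).

A convergent sequence in $E=\bigcup_nE_n$ is eventually in some $F_n$, hence eventually in $\bigcup_{j<n}E_j$. So $E$ is sequentially closed, and therefore closed. It omits $e$. But if a neighbourhood $U$ of $e$ contains $D_n$, then $U^2$ meets $E_n$. Hence $e\in\overline E$, a contradiction.

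Now let $\mathcal D'$ consist of the countable sets whose closure contains an infinite closed discrete set. It is avoidable by Step 3 and regularity. By countable tightness, every $\mathcal D'$-free set has sequentially compact closure. Fix the assignment $N$ given by Lemma 2.2 for $\mathcal D'$, and put
$$K(A)=\overline{N(A)}\qquad(A\subseteq P).$$
Every $K(A)$ is sequentially compact.

**Step 4. $G$ contains a closed copy of $S_\omega$.**

Let $H$ be the subgroup generated by the $c_{n,m}$, and let $(F_n)$ be given by Step 2 for $H$.

If $K$ is sequentially compact, then $K\cap H$ lies in some $F_n$. Otherwise, points $k_n\in(K\cap H)\setminus F_n$ would have a convergent subsequence that is not captured. So $K\cap H$ is sparse, and $H\setminus K$ contains an injective null sequence. Applying this to translates of $K$, every point of $H$ is the limit of an injective sequence in $H\setminus K$.

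By Lemma 2.3(a) for $\mathcal D'$, an increasing sequence of sequentially compact sets $K_j\ni e$ captures $H$. Enumerate $\omega^{<\omega}$ as $(s_j)$, with every node listed after its predecessors, and put $\varphi(\emptyset)=e$.

At stage $j$, choose an injective sequence $(\varphi(s_j{}^\frown i))_i$ in $H$ that converges to $\varphi(s_j)$ and avoids $K_j\cup\bigcup_{l<j}Y_l$. Here $Y_l$ is the compact set consisting of the sequence chosen at stage $l$ and its limit. The resulting map $\varphi:S_\omega\to G$ is injective and continuous.

Let $C\subseteq S_\omega$ be closed. A convergent sequence in $\varphi[C]$ is eventually in some $K_j$, hence eventually in $\bigcup_{l\le j}(\varphi[C]\cap Y_l)$. This is a compact subset of $\varphi[C]$. So $\varphi[C]$ is sequentially closed, and $\varphi$ is a closed embedding.

**Step 5. Some open subgroup is a countable union of sequentially compact sets.**

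Suppose not. For $\alpha<\omega_1$ we construct increasing chains of countable subgroups $H_\alpha$, of Polish topologies $\sigma_\alpha$ on $P$ with the original Borel sets, and of countable bases $\mathcal B_\alpha$ of $\sigma_\alpha$. We require $P_g$ to be $\sigma_\alpha$-closed for $g\in H_\alpha$.

Start with $H_0=\{e\}$ and the original topology. At limit stages take the unions of the subgroups and of the bases, which is allowed by (R).

Given stage $\alpha$, let $L_\alpha$ be the subgroup generated by
$$H_\alpha\cup\bigcup_{A\in\mathcal B_\alpha}K(A).$$
It is a countable union of sequentially compact sets, so it is not open. By sequentiality, some sequence outside $L_\alpha$ converges to a point of $L_\alpha$. Translating, we get a null sequence $(t_{\alpha,k})_k$ outside $L_\alpha$. Let $H_{\alpha+1}$ be generated by $H_\alpha$ and this sequence, and obtain $\sigma_{\alpha+1}$ and $\mathcal B_{\alpha+1}$ from (R).

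The construction has the following property.

**(∗)** *If $\alpha_0<\alpha_1<\cdots$ and $g_i\in H_{\alpha_i+1}\setminus L_{\alpha_i}$, then $(g_i)$ does not converge.*

Indeed, let $\delta=\sup_i\alpha_i$. If $(g_i)$ converged, Lemma 2.2 would put a tail of it in $hK(A)$ for some $h\in H_\delta$ and $A\in\mathcal B_\delta$. Both $h$ and $A$ appear before stage $\delta$. So $hK(A)\subseteq L_{\alpha_i}$ for large $i$, a contradiction.

Fix injections $k_\alpha:\alpha\to\omega$ and put
$$g_{\beta\alpha}=t_{\beta,k_\alpha(\beta)}\,t_{\alpha,k_\alpha(\beta)},\qquad E=\{g_{\beta\alpha}:\beta<\alpha<\omega_1\}.$$
Then $g_{\beta\alpha}\in H_{\alpha+1}\setminus L_\alpha$. In particular, $e\notin E$.

Suppose an injective sequence $(g_{\beta_i\alpha_i})$ converges. By (∗), $(\alpha_i)$ has no strictly increasing subsequence. So we may assume that $\alpha_i=\alpha$ is constant and $(\beta_i)$ is strictly increasing. Then $k_\alpha(\beta_i)\to\infty$, so the second factors tend to $e$. The first factors therefore converge, contradicting (∗). Thus $E$ is sequentially closed, hence closed.

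Let $U$ be a neighbourhood of $e$. There are $k\in\omega$ and an uncountable $I\subseteq\omega_1$ with $t_{\alpha,j}\in U$ for all $\alpha\in I$ and $j\ge k$. Choose $\alpha\in I$ with $I\cap\alpha$ infinite, and then $\beta\in I\cap\alpha$ with $k_\alpha(\beta)\ge k$. We get $g_{\beta\alpha}\in U^2$. Hence $e\in\overline E$, a contradiction.

**Step 6. The $G_\delta$ case.**

Let $L$ be the subgroup from Step 5. If $\{e\}$ is a $G_\delta$-set, then $G$ admits a continuous metric [AT, §3.3]. This metric induces the topology of every sequentially compact set $K$, because closed subsets of $K$ are compact in the metric.

So $L$ is a countable union of metrizable compact sets and has a countable network. It is sequential, and its countable subspaces are analytic by Lemma 2.1(a). It is not metrizable, since it is open and $G$ is not Fréchet. By Theorem A, $L$ is $k_\omega$. ∎

*Proof of Theorem B.* By Lemma 2.1, $G$ has a Borel base and its countable subspaces are analytic. If $G$ were Fréchet, a countable dense subgroup would be metrizable by [TU]. By regularity, $G$ would then be first countable and hence metrizable.

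So Theorem 4.1 applies. Since $G$ is separable, it is the topological sum of countably many cosets of $L$. ∎

*Proof of Corollary 1.* The compact subsets of a group with $G_\delta$ points are metrizable. So if the group is a $k$-space, it is sequential, and Theorem B gives the forward implication.

Conversely, a separable metrizable group has a countable, hence Borel, base at $e$, and Lemma 2.1(a) applies. A $k_\omega$-group with $G_\delta$ points is determined by an increasing sequence of compact metrizable sets $K_n$, so it is separable. Its closed sets correspond to sequences of compact sets $C_n\subseteq K_n$ with $C_{n+1}\cap K_n=C_n$. These sequences form a Borel subset of the product of the hyperspaces. The trace of $\bigcup_nC_n$ on a fixed countable set is a Borel function of $(C_n)$. Hence every countable subspace is analytic. ∎

*Proof of Corollary 2.* If the group is not Fréchet, choose points $a_{n,m}$ as at the start of Step 1 above. The closed subgroup they generate is separable, sequential and not Fréchet. Apply Theorem B(1) to it. ∎

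## 5. Proof of Theorem C

**The space.** Let $T=2^{<\omega}$ and $Y=\omega\times(T\cup2^\omega)$. Let $G$ be the $\mathbb F_2$-vector space with basis $Y$. For $z=(n,v)\in Y$, define a linear functional $\chi_z$ by
$$\chi_z((m,u))=1\iff m=n\text{ and }u\subseteq v.$$

For $C\subseteq2^\omega$, let $G_C$ be the span of $Y_C=\omega\times(T\cup C)$. Let $\pi_C:G\to G_C$ be the projection that kills $Y\setminus Y_C$. Let $\rho_C$ be the group topology on $G_C$ induced by the $\chi_z$ with $z\in Y_C$, and write $\rho=\rho_{2^\omega}$.

Each $\rho_C$ is Hausdorff: if $z=(n,v)$ is in the support of $g$ and $v$ is minimal for this $n$, then $\chi_z(g)=1$. The map $\pi_C$ is $(\rho,\rho_C)$-continuous, since $\chi_z\pi_C=\chi_z$ for $z\in Y_C$.

Define *rows* and *columns* by
$$R_n=\{0\}\cup\bigl(\{n\}\times(T\cup2^\omega)\bigr),\qquad S_b=\{0\}\cup(\omega\times\{b\})\quad(b\in2^\omega).$$
In $\rho$, each column is a null sequence together with its limit. Each row is the one-point compactification of the Cantor tree space. That is, finite nodes are isolated, each branch $\{(n,u):u\subseteq b\}$ is a clopen convergent sequence with limit $(n,b)$, and the complements of finite unions of branches form a base at $0$.

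A subset of $R_n\setminus\{0\}$ not covered by finitely many branches contains an infinite antichain, and infinite antichains converge to $0$. So rows are compact and Fréchet.

Let $\mathcal K$ be the family of finite algebraic sums of rows and columns, with repetitions allowed. Its members are $\rho$-compact and sequential, because the class of compact Hausdorff sequential spaces is closed under finite products and Hausdorff continuous images.

Declare $A\subseteq G$ to be $\tau$-closed if $A\cap L$ is $\rho$-closed for every $L\in\mathcal K$. Then $\tau\supseteq\rho$, the two topologies agree on each $L\in\mathcal K$, and $\tau$ is sequential. The countably many sums of rows cover $G$, so $(G,\tau)$ is $\sigma$-compact. The countable subgroup $G_\emptyset$ is dense.

**$\tau$ is a group topology.** Let $C$ be countable. There are only countably many sets $\pi_C(L)$ with $L\in\mathcal K$. They are $\rho_C$-compact, cover $G_C$, and form a family closed under sums. Let $\tau_C$ be the $k_\omega$-topology they determine.

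A product of two $k_\omega$-spaces is determined by the products of their compact pieces, so $\tau_C$ is a group topology. The map $\pi_C$ is $(\tau,\tau_C)$-continuous, since it is continuous on each $L\in\mathcal K$.

*Claim. If $A$ is $\tau$-closed and $g\notin A$, there is a countably infinite $C$ such that $\pi_C(A)$ is $\tau_C$-closed and omits $\pi_C(g)$.*

For $p\in G\setminus A$ and $\bar n=(n_1,\dots,n_k)$ with $k\geq1$, consider the tuples $(b_1,\dots,b_k)\in(2^\omega)^k$ such that
$$p+\sum_{j\le k}(n_j,b_j)\in A.$$
There cannot be infinitely many such tuples with pairwise disjoint ranges, since the corresponding sums would converge to $p$ inside one member of $\mathcal K$. Hence some finite set $F(p,\bar n)\subseteq2^\omega$ meets the range of every such tuple.

Closing off in $\omega$ steps, choose a countably infinite $C$ such that $g\in G_C$ and $F(p,\bar n)\subseteq C$ for all $p\in G_C\setminus A$ and all $\bar n$.

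Any $a\in A$ has the form $\pi_C(a)+\sum_j(n_j,b_j)$ with all $b_j\notin C$. By the choice of $C$, this forces $\pi_C(a)\in A$. Thus $\pi_C(A)\subseteq A$, and so $\pi_C(g)=g\notin\pi_C(A)$.

We also have $\pi_C(L)\subseteq L$ for every $L\in\mathcal K$. Consequently
$$\pi_C(A)\cap\pi_C(L)=A\cap L\cap G_C=\pi_C(A\cap L),$$
which is $\rho_C$-compact. So $\pi_C(A)$ is $\tau_C$-closed, proving the claim.

By the claim, $\tau$ is the initial topology of the homomorphisms $\pi_C$, and hence a group topology. Moreover, the sets $\pi_C^{-1}(V)$, with $C$ countably infinite and $0\in V\in\tau_C$, form a base at $0$.

**Countable subspaces are analytic.** Let $\Gamma$ be the countable $\mathbb F_2$-vector space with basis $\omega\times(T\sqcup\omega)$. An injective sequence $\bar c\in(2^\omega)^\omega$ with range $C$ identifies $G_C$ with $\Gamma$. Under this identification, the sets $\pi_C(L)$ form a countable family $\mathcal L$ that does not depend on $\bar c$. For a basis element $z$ of $\Gamma$ and $w\in\Gamma$, the value $\chi_z(w)$ is a Borel function of $\bar c$.

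A set $V\subseteq\Gamma$ is $\tau_C$-open exactly when, for all $M\in\mathcal L$ and $v\in V\cap M$, there is a finite set $Z$ of basis elements with
$$\{w\in M:\chi_z(w)=\chi_z(v)\text{ for all }z\in Z\}\subseteq V.$$
All these quantifiers range over countable sets. So the pairs $(\bar c,V)$ with $0\in V\in\tau_C$ form a Borel set $P$. By (R), $P$ carries a Polish topology with the same Borel sets.

For fixed $g\in G$, the condition $\pi_C(g)\in V$ is Borel in $(\bar c,V)$. Hence $G$ has a Borel base, and Lemma 2.1(a) applies.

**$G$ is neither metrizable nor $c_\omega$.** Let $b_i\in2^\omega$ be distinct and let $n_i\ge i$. The elements of a given $L\in\mathcal K$ are supported in a fixed finite union of rows and columns. So $\{(n_i,b_i):i\in\omega\}$ meets each $L$ in a finite set, and it is closed and discrete.

If $G$ were first countable, a suitable choice of the $n_i$ would make this sequence null. So $G$ is not metrizable.

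Suppose $\tau$ is determined by countably compact sets $K_n$, which we may take to be increasing. They cover $G$, since $G$ has no isolated points. Every compact set $S$ lies in some $K_n$, because otherwise points $s_n\in S\setminus K_n$ would form an infinite closed discrete subset of $S$.

There are uncountably many columns, so one $K_n$ contains infinitely many distinct columns $S_{b_i}$. It then contains the infinite closed discrete set $\{(i,b_i):i\in\omega\}$, a contradiction. ∎
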